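\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ospt}{\mathrm{ospt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Odd crank and rank moments]{Polynomial inequalities and algebraic independence for odd crank and rank moments}
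\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even crank and rank moments of partitions satisfy many identities, which come from modular and mock modular forms. We prove that the odd positive moments satisfy none, in two senses.

First, every nonzero polynomial in $N$ and in shifts of $p(N)$ and of the odd moments is asymptotic to $CN^{\kappa}e^{d\pi\sqrt{2N/3}}$, where $C\neq0$ and $d$ is its degree in the variables other than $N$. Thus every real polynomial of this kind gives a strict inequality for all large $N$. The inequalities of Bringmann and Mahlburg for odd moments are linear cases.

Second, the generating functions of the odd moments and all of their derivatives are algebraically independent over a field containing all modular forms, Ramanujan's mock theta functions, and the generating functions of the even moments. Both results hold jointly for the crank, the rank, and all of Garvan's generalized ranks.
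\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Dyson's rank \cite{Dy} and the crank of Andrews and Garvan \cite{AnG} were introduced to explain Ramanujan's congruences for the partition function $p(N)$. Garvan \cite{Ga} placed them in one family. For odd $\ell\in\N$, define $N_\ell(m,N)$ by
\begin{equation}\label{E:def}
\sum_{N\ge0}N_\ell(m,N)q^N=\frac1{(q)_\infty}\sum_{n\ge1}(-1)^{n-1}q^{\frac{n(\ell n-1)}2+|m|n}(1-q^n),
\end{equation}
where $(q)_\infty:=\prod_{n\ge1}(1-q^n)$. Then $N_1(m,N)$ counts the partitions of $N$ with crank $m$, with the usual convention at $N=1$, and $N_3(m,N)$ counts those with rank $m$. Larger $\ell$ correspond to ranks defined by successive Durfee squares.

These distributions are symmetric in $m$, so their odd moments vanish. Andrews, Chan, and Kim \cite{ACK} therefore summed over positive $m$ only.

\begin{definition}
For $r\in\N$, the \emph{positive moments} and their generating functions are
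\[
N^+_{\ell,r}(N):=\sum_{m\ge1}m^rN_\ell(m,N),\qquad F_{\ell,r}(q):=\sum_{N\ge0}N^+_{\ell,r}(N)q^N .
\]
We write $M_r^+:=N^+_{1,r}$, $N_r^+:=N^+_{3,r}$, and $\ospt:=M_1^+-N_1^+$.
\end{definition}

Much of the work on moments concerns identities and inequalities between them. In even order there are many identities. Dyson \cite{Dy2} proved that $M_2^+(N)=Np(N)$, and Atkin and Garvan \cite{AtG} found relations such as
\[
3N_4^+(N)=8M_4^+(N)-2(3N+1)M_2^+(N)-3(12N-1)N_2^+(N).
\]
These reflect the quasimodular and mock modular nature of the generating functions \cite{AtG,BGM}. The same transformation laws are not available in odd order. Bringmann and Mahlburg instead used Wright's form of the Circle Method to compare the crank and the rank in every order.

\begin{theorem*}[Bringmann--Mahlburg \cite{BM}]
For each $r\in\N$ there is a constant $\delta_r>0$ such that, as $N\to\infty$,
\[
M_r^+(N)-N_r^+(N)\sim\delta_rN^{\frac{r-3}2}e^{\pi\sqrt{\frac{2N}3}} .
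\]
\end{theorem*}

The inequality $M_r^+(N)>N_r^+(N)$ is now known for all $N\ge1$ (see \cite{ACK,CJZ}). Further inequalities, including $\ospt(N)<p(N)/2$ for $N\ge3$, were proved by Chan and Mao \cite{CM}.

To obtain such an inequality from asymptotic expansions, one computes until a term survives. For a general expression it is not clear that any term will. Our first result shows that for odd moments one always does.

\begin{theorem}\label{T:values}
Let $P$ be a nonzero complex polynomial in $N$ and in finitely many of the quantities
\[
p(N+h),\qquad N^+_{\ell,r}(N+h)\qquad(h\in\Z;\ \ell\text{ and }r\text{ odd}),
\]
regarded as independent variables. Let $d$ be its total degree in the variables other than $N$. Then there are $C\ne0$ and $\kappa\in\frac12\Z$ such that the value of $P$ is asymptotic to
\[
C\,N^{\kappa}e^{d\pi\sqrt{\frac{2N}3}}\qquad(N\to\infty).
\]
\end{theorem}

\begin{corollary}
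Every such $P$ vanishes for only finitely many $N$. If $P$ has real coefficients, then it is positive for all large $N$ or negative for all large $N$.
\end{corollary}

Our second result treats convolution identities and differential equations. Write $q=e^{2\pi i\tau}$. Let $\cM$ be the field of meromorphic functions on the upper half-plane generated by the following functions and all of their derivatives:
\begin{enumerate}
\item[(a)] holomorphic functions that extend meromorphically to a neighborhood of $\tau=0$, such as $\tau$ and the powers of $q$;
\item[(b)] weakly holomorphic modular forms of any weight on subgroups of finite index in $\mathrm{SL}_2(\Z)$;
\item[(c)] mock modular forms with cuspidal shadow on such subgroups, which include Ramanujan's mock theta functions;
\item[(d)] the functions $F_{\ell,r}$ with $r$ even.
\end{enumerate}

\begin{theorem}\label{T:functions}
The functions
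\[
\Big(q\frac d{dq}\Big)^jF_{\ell,r}(q)\qquad(j\ge0;\ \ell\text{ and }r\text{ odd})
\]
are algebraically independent over $\cM$.
\end{theorem}

\begin{corollary}\label{C:functions}
The following hold.
\begin{enumerate}
\item The generating function of $\ospt(N)$ satisfies no algebraic differential equation with coefficients in $\cM$.
\item Suppose that a linear relation with coefficients in $\C[N]$ holds for all large $N$ among shifts of $p(N)$ and of moments of arbitrary orders. Then no odd moment occurs in it.
\end{enumerate}
\end{corollary}

\begin{remarks*}
{\it 1.} Dyson's identity shows that Theorem \ref{T:values} fails if even moments are allowed. Our formulas explain the difference: Wright's expansion terminates in even order and diverges in odd order.

\noindent{\it 2.} Theorem \ref{T:values} covers nonlinear expressions, such as Tur\'an determinants that mix several moments. The proof gives no bound on the point from which the sign is constant.

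\noindent{\it 3.} Our methods are complex analytic. They do not decide whether the odd moments satisfy Ramanujan-type congruences modulo odd primes.
\end{remarks*}

The proofs use the divergence of the asymptotic expansions. Near $q=1$, an odd moment has two natural analytic approximations, each defined on a sector of opening greater than $\pi$. They differ by an explicit series of exponentially small terms. Any algebraic relation must hold for both, so it is constant in the direction of each of these terms. An argument with divisors shows that these directions span the whole space.

The general principle is not new. It is the use of Stokes automorphisms and alien derivations in the theories of Ramis and \'Ecalle (see \cite{MS,PS}), combined with an argument of minimal degree in the style of Ostrowski. For partial theta series the Stokes phenomenon is described in \cite{HLSS}, and the modular behavior of false theta functions in \cite{BN}. Our contour integrals follow the method of Mordell and Watson \cite{Wa}. What we add is the computation of the Stokes data for the moments, its transfer through the Circle Method, and the proof that it has full rank. We prove the few facts about Borel summation that we need.

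In Section \ref{S:centered} we pass to a more convenient basis of moments and prove the divisor lemma. Section \ref{S:near1} gives the transformation law near $q=1$. We prove Theorem \ref{T:functions} in Section \ref{S:indep} and Theorem \ref{T:values} in Section \ref{S:circle}. Two standard analytic lemmas are collected in the Appendix.

\section{Centered moments}\label{S:centered}

Throughout, $\ell$ is odd and positive, and $\mu$ runs over $\frac12,\frac32,\frac52,\dots$.

\subsection{Generating functions}
For $k\ge0$ put
\[
A_{\ell,k}:=\sum_{n\ge1}\sum_{\mu}(-1)^{n-1}\mu^kq^{\frac{\ell n^2}2+n\mu},
\qquad
\sum_{N\ge0}\alpha_{\ell,k}(N)q^N:=\frac{A_{\ell,k}}{(q)_\infty}.
\]
We have $\sum_{m\ge1}m^rq^{nm}(1-q^n)=\sum_{m\ge1}(m^r-(m-1)^r)q^{nm}$. Setting $\mu=m-\frac12$ in \eqref{E:def} therefore gives
\begin{equation}\label{E:triangular}
F_{\ell,r}=\frac1{(q)_\infty}\sum_{\substack{1\le j\le r\\ j\text{ odd}}}2^{1-j}\binom rjA_{\ell,r-j}.
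\end{equation}
Thus the moments of odd order $r$ and the $\alpha_{\ell,k}$ with even $k$ are related by an invertible triangular substitution with constant coefficients. The moments of even order involve only odd $k$.

\subsection{A divisor lemma}
For $\nu\in\N$ let
\[
D_\ell(\nu):=\Big\{(a,\mu):a\in\N,\ \frac{\ell a^2}2+a\mu=\nu\Big\},\qquad \rho_\nu:=\sqrt{24\nu-1}.
\]
Setting $a':=\ell a+2\mu$ identifies $D_\ell(\nu)$ with the factorizations $2\nu=aa'$ in which $a'>\ell a$ and the two factors have opposite parity.

\begin{lemma}\label{L:divisor}
Let $K$ be a field containing $\C$, and let $R_\ell\in K[Z,\rho,\rho^{-1}]$ be zero for all but finitely many $\ell$. Suppose that
\begin{equation}\label{E:divisor}
\sum_\ell\sum_{(a,\mu)\in D_\ell(\nu)}(-1)^{a-1}R_\ell(\mu^2,\rho_\nu)=0\qquad\text{for all }\nu\in\N.
\end{equation}
Then every $R_\ell$ is zero.
\end{lemma}

\begin{proof}
After multiplying by a power of $\rho$, we may assume that the $R_\ell$ are polynomials. For large $\nu$, the terms with $a=1$ contribute
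\[
\sum_\ell R_\ell\Big(\frac{(2\nu-\ell)^2}4,\rho_\nu\Big),
\]
which is a fixed polynomial in $\rho_\nu$. If $\nu$ is a power of $2$, there are no other terms. This polynomial therefore has infinitely many roots, and so the terms with $a=1$ cancel for all large $\nu$.

Suppose that $\ell$ is the least index with $R_\ell\ne0$. Take $a=2^s$ with $s$ large, a prime $a'$ with $\ell a<a'<(\ell+2)a$, and $\nu=aa'/2$. Apart from $1\cdot2\nu$, the only factorization that occurs in \eqref{E:divisor} is $a\cdot a'$. It does not occur for indices greater than $\ell$. Hence
\[
R_\ell\Big(\frac{(a'-\ell a)^2}4,\sqrt{12aa'-1}\Big)=0 .
\]
Write $R_\ell(Z,\rho)R_\ell(Z,-\rho)=Q(Z,\rho^2)$, so that $Q\ne0$. Then $Q\big((a'-\ell a)^2/4,\,12aa'-1\big)$ is a nonzero polynomial in $a$ and $a'$, since its two arguments are algebraically independent. By the Prime Number Theorem, the number of its roots $a'$ at $a=2^s$ tends to infinity with $s$. It therefore vanishes identically in $a'$ for infinitely many $a$, which is a contradiction.
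\end{proof}

\section{Behavior of the generating functions near $q=1$}\label{S:near1}

From now on $\tau=iu$, so that $q=e^{-2\pi u}$.

\subsection{Three classes of functions}
We work with germs of functions as $u\to0^+$. A germ is \emph{exponentially small} if it is $O(e^{-\lambda/u})$ for some $\lambda>0$. Sectors are taken on the Riemann surface of the logarithm.

Let $\cA^+$ be the ring of germs that, for some $\varepsilon,\delta,C>0$, extend holomorphically to
\[
0<|u|<\varepsilon,\qquad-\delta<\arg u<\pi+\delta,
\]
and are $O(|u|^{-C})$ there. Define $\cA^-$ in the same way with $-\pi-\delta<\arg u<\delta$. Put $\cA:=\cA^+\cap\cA^-$, and let $\cK$ be its field of fractions. By Lemma \ref{L:Watson}, an exponentially small element of $\cA^+$ or $\cA^-$ is zero.

Let $\cB$ be the set of germs of the form
\begin{equation}\label{E:B}
\sum_\lambda c_\lambda(u)e^{-\lambda/u}
\end{equation}
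subject to the following conditions. The exponents $\lambda$ are real, and only finitely many lie below any given bound. The $c_\lambda$ are holomorphic on a common sector $0<|u|<\varepsilon$, $|\arg u|<\pi+\delta$. On that sector $|c_\lambda(u)|\le m_\lambda|u|^{-C}$, where $\sum m_\lambda e^{-\lambda s_0}<\infty$ for some $s_0$. We write $\cB_+$ for the sums \eqref{E:B} in which every exponent is positive.

The set $\cB$ is a ring. By Cauchy's estimates, $\cA^\pm$, $\cB$, and $\cB_+$ are closed under differentiation. For each $\Lambda$, the terms of \eqref{E:B} with $\lambda>\Lambda$ sum to $O(e^{-\Lambda'/u})$ for some $\Lambda'>\Lambda$.

\subsection{The transformation law}
Define
\[
g_k(w):=\Big(-\frac1{2\pi}\frac d{dw}\Big)^k\frac1{2\sinh\pi w}.
\]
For $\re w>0$ this equals $\sum_\mu\mu^ke^{-2\pi\mu w}$, and hence
\[
A_{\ell,k}=\sum_{n\ge1}(-1)^{n-1}e^{-\pi\ell un^2}g_k(nu).
\]
We have $g_k(-w)=(-1)^{k+1}g_k(w)$ and $g_k(w+i)=-g_k(w)$. The poles are at $w=ia$ with $a\in\Z$, and the principal parts are
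\begin{equation}\label{E:pp}
\frac{(-1)^ak!}{(2\pi)^{k+1}(w-ia)^{k+1}}.
\end{equation}
For odd $b$, set
\begin{align*}
h_{\ell,k,b}(u)&:=\int_\R e^{-\frac{\pi\ell v^2}u}g_k\Big(v+\frac{ib}{2\ell}\Big)dv,\\
H_{\ell,k}(\mu,u)&:=\sum_{0\le j\le k/2}\frac{k!}{j!\,(k-2j)!}\Big(\frac{\ell u}{4\pi}\Big)^j\mu^{k-2j}.
\end{align*}
The series that governs both theorems is
\begin{equation}\label{E:J}
\begin{split}
J_{\ell,k}(u):={}&\Big(\frac iu\Big)^{k+1}\sum_{\nu\ge1}e^{-\frac{2\pi\nu}u}\sum_{(a,\mu)\in D_\ell(\nu)}(-1)^{a-1}H_{\ell,k}(\mu,u)\\
&-\frac1u\sum_{\substack{b\ge1\\ b\text{ odd}}}e^{-\frac{\pi b^2}{4\ell u}}h_{\ell,k,b}(u).
\end{split}
\end{equation}
The function $h_{\ell,k,b}$ depends only on $b$ modulo $4\ell$. Rotating the line of integration through the angle $\frac13\arg u$ continues it to $|\arg u|\le4\pi/3$, and it is bounded there for $|u|\le1$. Hence $J_{\ell,k}\in\cB_+$. Since $b$ is odd, \emph{no exponent in the second sum lies in $2\pi\Z$}.

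\begin{proposition}\label{P:transform}
If $k$ is odd, then $A_{\ell,k}\in\cB$. If $k$ is even, then there are functions $B^\pm=B^\pm_{\ell,k}$ with the following properties.
\begin{enumerate}
\item For $0<u<1$ we have $A_{\ell,k}=B^++J_{\ell,k}=B^--J_{\ell,k}$.
\item The function $B^\pm$ is holomorphic on $0<|u|<1$, $-\pi/3\le\pm\arg u\le4\pi/3$. Uniformly on these sectors, $B^+$ and $B^-$ have a common asymptotic expansion $\sum_{n\ge-k-1}\beta_nu^n$ as $u\to0$. In particular $B^\pm\in\cA^\pm$. The same expansion holds for $A_{\ell,k}$ on $|\arg u|\le\pi/4$.
\item As $t\to0^+$, we have $B^-(te^{-\pi i})-B^+(te^{\pi i})\ll t^{-1}e^{-1/(2t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
G(z):=\frac{e^{-\pi\ell uz^2}g_k(uz)}{2i\sin\pi z},\qquad\text{so that}\qquad G(-z)=(-1)^kG(z).
\]
Let $\gamma_\varphi$ be the path that follows the circle $|z|=\frac12$ from argument $0$ to argument $\varphi$ and then goes radially to infinity. Define
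\[
U:=\int_{\gamma_{\varphi_+}}G\,dz,\qquad L:=\int_{\gamma_{\varphi_-}}G\,dz,\qquad\text{where }\varphi_\pm:=-\frac{\arg u}2\pm\frac\pi5 .
\]
Let $V$ be the integral of $G$ over the upper semicircle from $-\frac12$ to $\frac12$. It is meromorphic on $|u|<2$, with no pole other than $u=0$.

Suppose that $|u|<1$ and $-4\pi/3\le\arg u\le\pi/3$. On the radial part of $\gamma_{\varphi_+}$ we have
\[
\frac\pi{30}\le\arg z\le\frac{13\pi}{15},\qquad|\arg(uz)|\le\frac{7\pi}{15},\qquad\arg(uz^2)=\frac{2\pi}5 .
\]
So $1/\sin\pi z$ decays exponentially, the Gaussian is bounded, and $uz$ stays away from the nonzero poles of $g_k$. On the circular part $|uz|<\frac12$. By Cauchy's Theorem a small change of $\varphi_+$ does not alter the integral, so $U$ is holomorphic on this sector.

On the same path, the remainder in the Laurent expansion of $e^{-\pi\ell uz^2}g_k(uz)$ up to order $u^S$ is $O(|u|^S(1+|z|)^{C_S})$ for some $C_S$. Integrating term by term shows that $U$ has a uniform asymptotic expansion in powers $u^n$ with $n\ge-k-1$. The same statements hold for $L$ on $-\pi/3\le\arg u\le4\pi/3$.

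Now let $0<u<1$. Summing the residues at the positive integers gives
\begin{equation}\label{E:AUL}
A_{\ell,k}=U-L.
\end{equation}
Substituting $z\mapsto-z$ in $L$ and joining the three paths, we obtain
\[
U+V+(-1)^kL=\int_{\R+\frac i2}G\,dz .
\]
On this line $1/(2i\sin\pi z)=-\sum_{b\ge1\text{ odd}}e^{\pi ibz}$. With $w=uz$, the integral becomes
\[
-\frac1u\sum_{\substack{b\ge1\\ b\text{ odd}}}\int_{\R+\frac{iu}2}e^{-\frac\pi u(\ell w^2-ibw)}g_k(w)\,dw .
\]
Move the $b$-th line up to $\im w=b/(2\ell)$. The new integrals give the second sum in \eqref{E:J}. We cross the poles $w=ia$ for which $a\ge1$ and $b=2\ell a+2\mu$ with $\mu>0$. At $w=ia+v$ we have
\[
\ell w^2-ibw=2\nu+\ell v^2-2i\mu v,\qquad\nu=\frac{\ell a^2}2+a\mu\in\N,
\]
and
\[
\frac{\partial^k}{\partial v^k}e^{-\frac\pi u(\ell v^2-2i\mu v)}\Big|_{v=0}=\Big(\frac{2\pi i}u\Big)^kH_{\ell,k}(\mu,u).
\]
By \eqref{E:pp}, the residues give the first sum in \eqref{E:J}. All of the sums converge absolutely. Thus
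\begin{equation}\label{E:UVL}
U+V+(-1)^kL=J_{\ell,k}.
\end{equation}

If $k$ is odd, then \eqref{E:AUL} and \eqref{E:UVL} give $A_{\ell,k}=J_{\ell,k}-V\in\cB$. If $k$ is even, they give part (1) with
\[
B^+:=-2L-V,\qquad B^-:=2U+V .
\]
The expansions of $B^+$, $B^-$, and $U-L$ agree because $J_{\ell,k}$ is exponentially small. Equation \eqref{E:AUL} continues analytically to $|\arg u|\le\pi/4$. This proves part (2).

For part (3), take $u=-t$, with $\varphi_+=7\pi/10$ in $U$ and $\varphi_-=-7\pi/10$ in $L$. Substitute $z\mapsto-z$ in $L$ as before. Then $U+V+L$ is the integral of $G$ along the boundary of the region
\[
|z|\ge\frac12,\qquad\frac{3\pi}{10}\le\arg z\le\frac{7\pi}{10}.
\]
Here $|e^{\pi\ell tz^2}|\le1$ and $1/\sin\pi z\ll e^{-|z|}$. We may push the inner arc out to $|z|=1/(2t)$ without crossing a pole, and $g_k(-tz)$ is bounded on the new path. The estimate follows.
\end{proof}

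\begin{remark*}
For odd $k$ the function $G$ is odd, so $V=-\pi i\operatorname{Res}_{z=0}G$ is a Laurent polynomial in $u$. For $\ell=k=1$ one finds $-2V=\frac1{24u^2}-\frac1{4\pi u}+\frac1{24}$. This recovers the classical transformation of $2A_{1,1}=\sum_{n\ge1}\sigma_1(n)q^n$.
\end{remark*}

\begin{corollary}\label{C:base}
Every generator of $\cM$ lies in $\cB$.
\end{corollary}

\begin{proof}
Since $\cB$ is closed under differentiation, we only need to consider the functions (a)--(d). Those in (a) lie in $\cA$. For a form $f$ of weight $\kappa$ in (b) or (c), the transformation $\tau\mapsto-1/\tau$ takes the form (see \cite{BFOR})
\[
f(iu)=u^{-\kappa}f^*\Big(\frac iu\Big)+\int_0^\infty\frac{g(iv)}{(v+u)^\kappa}\,dv .
\]
Here $f^*$ is a convergent Fourier series whose exponents are bounded below, and $g$ is a cusp form, which is zero in case (b). The first term lies in $\cB$. In the integral, rotate the ray to $\arg v=\frac13\arg u$. For $|\arg u|\le4\pi/3$, the function $g(iv)$ decays exponentially at both ends of the ray and $|v+u|\asymp|v|+|u|$. So the integral lies in $\cA$.

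In particular $(q)_\infty^{\pm1}\in\cB$. Case (d) now follows from \eqref{E:triangular} and Proposition \ref{P:transform}.
\end{proof}

\section{Algebraic independence of the generating functions}\label{S:indep}

The following criterion reduces algebraic independence to linear algebra.

\begin{proposition}\label{P:criterion}
Suppose that a vector of germs $F=(F_1,\dots,F_n)$ can be written as
\[
F=B^++J=B^--J,\qquad B^\pm\in(\cA^\pm)^n,\qquad J=\sum_{\lambda>0}s_\lambda e^{-\lambda/u}\in\cB_+^n .
\]
If the vectors $s_\lambda\in\cA^n$ span $\cK^n$, then no nonzero polynomial with coefficients in $\cB$ vanishes at $F$.
\end{proposition}

\begin{proof}
We first show that no nonzero $P\in\cA[X_1,\dots,X_n]$ vanishes at $B^+$. Suppose otherwise, and choose $P$ of least total degree. It is not constant. Since $B^-=B^++2J$, the germ $P(B^-)\in\cA^-$ is exponentially small. Hence $P(B^++2J)=0$.

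Put $\partial_\lambda:=\sum_js_{\lambda,j}\,\partial/\partial X_j$. As the $s_\lambda$ span $\cK^n$, there is a least $\lambda$ with $\partial_\lambda P\ne0$. For each of the finitely many $\lambda'<\lambda$ we have $P(X+ys_{\lambda'})=P(X)$ identically in $y$. These terms may therefore be removed from $J$, and Taylor's formula gives
\[
0=P\Big(B^++2\sum_{\lambda'\ge\lambda}s_{\lambda'}e^{-\lambda'/u}\Big)=2e^{-\lambda/u}(\partial_\lambda P)(B^+)+O\big(e^{-\lambda''/u}\big)
\]
for some $\lambda''>\lambda$. Thus $(\partial_\lambda P)(B^+)\in\cA^+$ is exponentially small, and so it is zero. This contradicts the minimality of $P$.

Now let $P\in\cB[X_1,\dots,X_n]$ be nonzero. Write $P=\sum_\lambda P_\lambda e^{-\lambda/u}$ with $P_\lambda\in\cA[X_1,\dots,X_n]$, and take the least $\lambda$ with $P_\lambda\ne0$. Then $e^{\lambda/u}P(F)-P_\lambda(B^+)$ is exponentially small. If $P(F)=0$, then $P_\lambda(B^+)=0$, which we have just excluded.
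\end{proof}

\begin{proof}[Proof of Theorem \ref{T:functions}]
By \eqref{E:triangular} and the Leibniz rule, it suffices to treat the functions $(d/du)^jA_{\ell,k}$ with $k$ even. After clearing denominators, Corollary \ref{C:base} allows us to assume that a relation among them has coefficients in $\cB$. Differentiating Proposition \ref{P:transform} (1) puts any finite set of these functions in the form required by Proposition \ref{P:criterion}. It remains to check the spanning condition.

By \eqref{E:J}, the coefficient of $e^{-2\pi\nu/u}$ in $(d/du)^jJ_{\ell,k}$ is
\[
\sum_{(a,\mu)\in D_\ell(\nu)}(-1)^{a-1}Q_{\ell,k,j}(\mu^2,\nu),
\]
where
\[
Q_{\ell,k,j}(\mu^2,\nu):=\Big(\frac d{du}+\frac{2\pi\nu}{u^2}\Big)^j\Big[\Big(\frac iu\Big)^{k+1}H_{\ell,k}(\mu,u)\Big].
\]
This is a polynomial in $\mu^2$ and $\nu$ over $\cK$. It contains the monomial $\mu^k\nu^j$, and all of its other monomials divide this one. For fixed $\ell$, the $Q_{\ell,k,j}$ are therefore linearly independent over $\cK$.

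Suppose that a linear form with coefficients $\gamma_{\ell,k,j}\in\cK$ annihilates every $s_\lambda$. Apply Lemma \ref{L:divisor} with
\[
R_\ell(Z,\rho):=\sum_{k,j}\gamma_{\ell,k,j}\,Q_{\ell,k,j}\Big(Z,\frac{\rho^2+1}{24}\Big).
\]
Every $R_\ell$ is zero, and hence so is every $\gamma_{\ell,k,j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:functions}]
Part (1) holds because the generating function is $F_{1,1}-F_{3,1}$. For part (2), let $c_h(N)$ be the coefficient of $N^+_{\ell,r}(N+h)$ in the relation. Up to a Laurent polynomial in $q$, these terms have generating function $\sum_hc_h(q\frac d{dq})\big(q^{-h}F_{\ell,r}\big)$. If $r$ is odd, Theorem \ref{T:functions} forces this differential operator to be zero. Applying it to the powers of $q$ shows that every $c_h$ is zero.
\end{proof}

\section{The Circle Method}\label{S:circle}

Products of coefficients do not correspond to products of generating functions, so Theorem \ref{T:values} needs a further argument. We show that the Circle Method acts on Borel transforms by a quadratic change of variable, and we follow the terms of $J_{\ell,k}$ through it.

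In this section $k$ is even. Set
\[
c:=\frac\pi{12},\qquad Y:=2\pi\Big(N-\frac1{24}\Big),\qquad x:=\sqrt{cY},\qquad W(N):=\sqrt{\frac\pi Y}\,e^{2x}.
\]
If $f\in\C((x^{-1}))$ is the sum of a polynomial and $\sum_{n\ge0}f_nx^{-n-1}$, then its \emph{Borel transform} is $\widehat f(\omega):=\sum_{n\ge0}f_n\omega^n/n!$. We write $\cC\subset\C((x^{-1}))$ for the field of convergent series.

\subsection{Wright's expansion}
With $\beta_n$ as in Proposition \ref{P:transform}, put
\[
\Phi_{\ell,k}(\xi):=\sum_{n\ge0}\beta_n\frac{\xi^n}{n!},\qquad\xi(\omega):=c\Big(\omega-\frac{\omega^2}4\Big).
\]

\begin{proposition}\label{P:Wright}
As $N\to\infty$, the quotient $\alpha_{\ell,k}(N)/W(N)$ has a complete asymptotic expansion $f_{\ell,k}\in\C((x^{-1}))$, and
\[
\widehat f_{\ell,k}(\omega)=\Phi_{\ell,k}(\xi(\omega))\,\xi'(\omega).
\]
The complete expansion of $p(N)/W(N)$ is $c\big(\frac1x-\frac1{2x^2}\big)$.
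\end{proposition}

\begin{proof}
We follow Wright's method as presented in \cite[Section 4]{BM}. With $y:=c/x$, Cauchy's Theorem gives
\[
\alpha_{\ell,k}(N)=\frac1i\int_{y-\frac i2}^{y+\frac i2}\frac{A_{\ell,k}}{(q)_\infty}e^{2\pi Nu}\,du .
\]
On this path $A_{\ell,k}$ is bounded by a power of $x$. The series $-\log(q)_\infty=\sum_{n\ge1}q^n/(n(1-q^n))$ shows that
\[
\frac1{|(q)_\infty|}\le\frac1{(|q|)_\infty}\exp\Big(\frac{|q|}{|1-q|}-\frac{|q|}{1-|q|}\Big).
\]
For $y\le|\im u|\le\frac12$ we have $|1-q|\ge(\sqrt2+o(1))(1-|q|)$. This range therefore contributes $O(e^{(2-\epsilon)x})$ for some $\epsilon>0$.

For $|\im u|\le y$ we use Proposition \ref{P:transform} (2) and
\[
\frac{e^{2\pi Nu}}{(q)_\infty}=u^{\frac12}e^{\frac cu+Yu}\big(1+O(e^{-\pi/y})\big).
\]
By \cite[Lemma 4.2]{BM}, for fixed real $s$,
\[
\frac1{2\pi i}\int_{1-i}^{1+i}v^se^{x(v+1/v)}dv=I_{-s-1}(2x)+O\big(e^{3x/2}\big).
\]
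The Bessel functions $I_{-s-1}(2x)$ and $I_{s+1}(2x)$ differ by $O(e^{-2x})$. Hence, for every $S\in\N$,
\[
\alpha_{\ell,k}(N)=\sum_{n<S}\beta_nE_n(c)+O\big(x^{-S}e^{2x}\big),
\]
where
\[
E_n(t):=2\pi\Big(\frac tY\Big)^{\frac n2+\frac34}I_{n+\frac32}\big(2\sqrt{tY}\big)=2\pi\sum_{j\ge0}\frac{t^{j+n+\frac32}Y^j}{j!\,\Gamma(j+n+\frac52)} .
\]

We have $E_n'=E_{n-1}$ and $E_{-1}(t)=2\sqrt{\pi/Y}\sinh(2\sqrt{tY})$. For $n<0$ it follows that $E_n(c)/W(N)$ is a polynomial in $x$, up to $O(e^{-2x})$. For $n\ge0$,
\[
E_n(c)=\int_0^c\frac{\xi^n}{n!}E_{-1}(c-\xi)\,d\xi .
\]
The substitution $\xi=\xi(\omega)$ gives $2\sqrt{(c-\xi)Y}=2x-x\omega$, and so
\[
\frac{E_n(c)}{W(N)}=\int_0^2e^{-x\omega}\frac{\xi(\omega)^n}{n!}\xi'(\omega)\,d\omega+O(e^{-2x}).
\]
The expansion of this integral begins with $x^{-n-1}$, and its Borel transform is $\xi(\omega)^n\xi'(\omega)/n!$. Summing over $n$ proves the first claim. Replacing $A_{\ell,k}$ by $1$ proves the second.
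\end{proof}

\subsection{Poles of the Borel transform}
Let $\omega_\nu:=2+2i\rho_\nu$. Since $\xi(2+2i\rho)=c(1+\rho^2)$, we have $\xi(\omega_\nu)=2\pi\nu$.

\begin{proposition}\label{P:poles}
The series $\widehat f_{\ell,k}$ converges near $0$. For each $\nu\in\N$ it continues meromorphically to a neighborhood of the segment $[0,\omega_\nu]$, with no pole other than $\omega_\nu$. Moreover,
\[
2\pi i\operatorname*{Res}_{\omega=\omega_\nu}e^{-x\omega}\widehat f_{\ell,k}(\omega)=e^{-x\omega_\nu}S_{\ell,k,\nu}(x),
\]
where
\[
S_{\ell,k,\nu}(x):=\sum_{(a,\mu)\in D_\ell(\nu)}(-1)^{a-1}T_{\ell,k}(x,\mu^2,\rho_\nu).
\]
Here $T_{\ell,k}\in\C[x,Z,\rho^{-1}]$ is independent of $\nu$ and has degree exactly $k/2$ in $Z$.
\end{proposition}

\begin{proof}
We drop the indices $\ell,k$. Put
\[
\psi^\pm(s):=\frac1s\Big(B^\pm\Big(\frac1s\Big)-\sum_{n<0}\beta_ns^{-n}\Big).
\]
On $|s|\ge2$, let $\psi$ equal $\psi^-$ in the upper half-plane and $\psi^+$ in the lower half-plane. By Proposition \ref{P:transform} (2), for $n\ge0$ the integral of $s^n\psi(s)$ over the circle $|s|=R$ tends to $2\pi i\beta_n$ as $R\to\infty$. Shrinking the two semicircles gives the Cauchy--Heine formula
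\[
2\pi i\beta_n=\int_{|s|=2}s^n\psi\,ds+\int_{-2}^{-\infty}s^n(\psi^--\psi^+)\,ds+\int_2^\infty s^n(\psi^+-\psi^-)\,ds .
\]
Both differences decay exponentially, by parts (1) and (3) of the same proposition. So for small $\xi$ we may multiply by $\xi^n/n!$ and sum over $n$. The first integral gives an entire function, and the second gives a function holomorphic on $\re\xi>-\frac12$. Up to these functions, $\Phi(\xi)$ equals
\begin{equation}\label{E:Laplace}
-\frac1{\pi i}\int_2^\infty e^{s\xi}J\Big(\frac1s\Big)\frac{ds}s .
\end{equation}

Write \eqref{E:J} as $\sum c_\lambda(u)e^{-\lambda/u}$. The terms with $\lambda>2\pi\nu+1$ contribute a function holomorphic on $\re\xi<2\pi\nu+1$. In each of the finitely many other terms we may rotate the ray of integration through any angle in $[0,\pi]$. This continues that term to a neighborhood of $\{\im\xi\ge0\}\setminus\{\lambda\}$. For $\lambda=2\pi\nu$, the function
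\[
\frac{c_\lambda(1/s)}s=i^{k+1}\sum_{(a,\mu)\in D_\ell(\nu)}(-1)^{a-1}s^kH\Big(\mu,\frac1s\Big)=:\sum_{j=0}^kp_js^j
\]
is a polynomial in $s$. Up to an entire function, its contribution to \eqref{E:Laplace} is
\begin{equation}\label{E:pole}
-\frac1{\pi i}\sum_{j=0}^k\frac{p_j\,j!}{(2\pi\nu-\xi)^{j+1}} .
\end{equation}
Thus $\Phi$ is meromorphic on the union of the open first quadrant and small discs about $0$ and $2\pi\nu$. Its only possible pole there is described by \eqref{E:pole}.

If $\omega=v+iw$ with $0<v<2$ and $w>0$, then $\xi(\omega)$ has real part $c(v-v^2/4+w^2/4)>0$ and imaginary part $cw(1-v/2)>0$. The continuation of $\widehat f$ now follows from Proposition \ref{P:Wright}.

We compute the residue in the coordinate $\xi$. With $\omega=2+2i\rho$ we have $d/d\xi=(2c\rho)^{-1}d/d\rho$, so \eqref{E:pole} gives
\[
2\pi i\operatorname*{Res}_{\omega=\omega_\nu}e^{-x\omega}\widehat f(\omega)=2\sum_{j=0}^kp_j\Big(-\frac1{2c\rho}\frac d{d\rho}\Big)^je^{-x(2+2i\rho)}\Big|_{\rho=\rho_\nu}.
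\]
This has the stated form. The coefficient of $Z^{k/2}$ in $T$ is
\[
2i^{k+1}e^{2ix\rho}\Big(-\frac1{2c\rho}\frac d{d\rho}\Big)^ke^{-2ix\rho},
\]
which is nonzero, since its leading term in $x$ is a nonzero multiple of $(x/\rho)^k$.
\end{proof}

\subsection{Independence of the expansions}
Replacing $N$ by $N+h$ replaces $x$ by
\[
x_h:=\sqrt{x^2+\frac{\pi^2h}6}=x+\Delta_h .
\]
The series $\Delta_h\in\cC$ are distinct, and each is $O(x^{-1})$.

\begin{proposition}\label{P:formal}
The series $f_{\ell,k}(x_h)$, for odd $\ell$, even $k$, and $h\in\Z$, are algebraically independent over $\cC$.
\end{proposition}

\begin{proof}
Suppose that $Q$ is a nonzero polynomial over $\cC$ of least total degree that vanishes at these series. Let $\gamma_{\ell,k,h}\in\C((x^{-1}))$ be the values of its partial derivatives there. By minimality they are not all zero. We claim that
\begin{equation}\label{E:linear}
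\sum_{\ell,k,h}\gamma_{\ell,k,h}\,e^{-\omega_\nu\Delta_h}S_{\ell,k,\nu}(x_h)=0\qquad\text{for every }\nu\in\N.
\end{equation}

Fix $\nu$. By Proposition \ref{P:poles} we can choose a small $\eta>0$ and an $R$ with $R\cos\eta>|\omega_\nu|$ such that the relevant $\widehat f_{\ell,k}$ are meromorphic on the closed sector
\[
|\omega|\le R,\qquad|\arg\omega-\arg\omega_\nu|\le\eta,
\]
with no pole other than $\omega_\nu$. Let $\cL^\pm$ be the truncated Laplace transforms of Lemma \ref{L:Laplace} along the edges of argument $\arg\omega_\nu\pm\eta$. Let $x\to\infty$ along the ray $\arg x=-\arg\omega_\nu$. Call a function \emph{negligible} if it is $O(e^{-R'|x|})$ for some $R'>|\omega_\nu|$.

By Lemma \ref{L:Laplace}, the value of $Q$ at the functions $(\cL^\pm f_{\ell,k})(x_h)$ is negligible for either sign. The integral over the arc of the sector is also negligible. Hence, by the Residue Theorem,
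\[
(\cL^-f_{\ell,k})(x_h)-(\cL^+f_{\ell,k})(x_h)=e^{-\omega_\nu x}e^{-\omega_\nu\Delta_h}S_{\ell,k,\nu}(x_h)
\]
up to a negligible function. Subtract the two values of $Q$ and apply Taylor's formula. The terms of order two and higher are negligible, and therefore so is the linear term. After division by $e^{-\omega_\nu x}=e^{-|\omega_\nu x|}$, the linear term still decays exponentially. Its asymptotic expansion is the left side of \eqref{E:linear}, so the claim follows.

Now put
\[
\mathcal R_\ell:=\sum_{k,h}\gamma_{\ell,k,h}\,e^{-(2+2i\rho)\Delta_h}\,T_{\ell,k}(x_h,Z,\rho)\in\C[Z,\rho,\rho^{-1}]((x^{-1})).
\]
By \eqref{E:linear}, Lemma \ref{L:divisor} applies to the coefficient of each power of $x$. Hence every $\mathcal R_\ell$ is zero. Choose $\ell$ such that some $\gamma_{\ell,k,h}$ is nonzero, and take the largest such $k$. The coefficient of $Z^{k/2}$ in $\mathcal R_\ell$, multiplied by a power of $\rho$, gives a relation
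\[
\sum_hQ_h(\rho)e^{-2i\rho\Delta_h}=0,\qquad Q_h\in\C((x^{-1}))[\rho],
\]
with $Q_{h_0}\ne0$ for some $h_0$. Apply the operator $\prod_{h\ne h_0}(\partial/\partial\rho+2i\Delta_h)^M$, where $M$ exceeds the degree of every $Q_h$. It annihilates the terms with $h\ne h_0$. It does not annihilate the remaining term, because the $\Delta_h$ are distinct. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:values}]
By \eqref{E:triangular} we may regard $P$ as a nonzero polynomial in $N$, the $p(N+h)$, and the $\alpha_{\ell,k}(N+h)$ with $k$ even. The degree $d$ is unchanged. Let $P_d$ be the homogeneous part of degree $d$. The other terms of $P$ are bounded by a power of $x$ times $W(N)^{d-1}$.

Put $w_h:=W(N+h)/W(N)=(x/x_h)e^{2\Delta_h}\in\cC$. By Proposition \ref{P:Wright}, the value of $P_d$ divided by $W(N)^d$ has an asymptotic expansion $\Pi\in\C((x^{-1}))$. It is obtained from $P_d$ by the substitutions
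\begin{gather*}
N\mapsto\frac{6x^2}{\pi^2}+\frac1{24},\qquad p(N+h)\mapsto cw_h\Big(\frac1{x_h}-\frac1{2x_h^2}\Big),\\
\alpha_{\ell,k}(N+h)\mapsto w_hf_{\ell,k}(x_h).
\end{gather*}
It suffices to show that $\Pi\ne0$. Its leading term then gives the theorem, since $x\sim\pi\sqrt{N/6}$ and $W(N)\sim(2N)^{-1/2}e^{\pi\sqrt{2N/3}}$.

Regard $P_d$ as a polynomial in the variables $\alpha_{\ell,k}(N+h)$. Each coefficient is a homogeneous polynomial in the $p(N+h)$ over $\C[N]$. By Proposition \ref{P:formal}, we only need to check that a nonzero coefficient has nonzero image in $\cC$.

Up to a common power of $e^{2x}$, this image is a nontrivial linear combination of distinct exponentials $\exp(2\sum_hn_hx_h)$, whose coefficients are algebraic functions of $x$. The functions $1$ and $x_h$ $(h\in\Z)$ are linearly independent, because $x_0=x$ and the other $x_h$ have distinct branch points. So no two of the exponents differ by a constant.

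Such exponentials are linearly independent over the algebraic functions. Indeed, divide a shortest relation by one of its terms and differentiate. This shows that the exponential of a nonconstant algebraic function is algebraic, which is impossible at a pole of that function. Hence $\Pi\ne0$.
\end{proof}

\appendix
\section{Two analytic lemmas}

The first lemma is a form of Watson's uniqueness theorem.

\begin{lemma}\label{L:Watson}
If $f\in\cA^+$ or $f\in\cA^-$ is exponentially small, then $f=0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $f\in\cA^+$. Put $\theta:=1+\delta/(2\pi)$ and $u=z^\theta$. Then $g(z):=u^Cf(u)$ is bounded and holomorphic on a small upper half-disc centered at $0$. On the positive real boundary we have $\log|g(z)|\le-\lambda z^{-\theta}+O(1)$ with $\lambda>0$. Since $\theta>1$, the function $\log|g|$ is not integrable at $0$. But a nonzero bounded holomorphic function on a disc has log-integrable boundary values, and a conformal map from the half-disc onto a disc extends conformally across $0$. Hence $g=0$.
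\end{proof}

The second lemma is a local version of the basic properties of Borel summation (cf.\ \cite{MS}). Fix a segment $I=[0,Re^{i\theta}]$. Let $\mathcal G$ be the set of $f\in\C((x^{-1}))$ such that $\widehat f$ converges near $0$ and continues holomorphically to a neighborhood of $I$. If $f\in\mathcal G$ has polynomial part $f^\circ$, put
\[
(\cL f)(x):=f^\circ(x)+\int_Ie^{-x\omega}\widehat f(\omega)\,d\omega .
\]
Let $x\to\infty$ along a ray on which $\re(xe^{i\theta})=\sigma|x|$ with $\sigma>0$. We write $\approx$ for equality up to a function that is $O(e^{-R'|x|})$ for every $R'<\sigma R$.

\begin{lemma}\label{L:Laplace}
The set $\mathcal G$ is a ring containing $\cC$. For $f,g\in\mathcal G$ the following hold.
\begin{enumerate}
\item The function $\cL f$ has asymptotic expansion $f$. If $f\in\cC$, then $\cL f\approx f$.
\item We have $\cL(fg)\approx\cL f\cdot\cL g$.
\item If $\Delta\in\cC$ is $O(x^{-1})$, then $f(x+\Delta)\in\mathcal G$ and $\cL\big(f(x+\Delta)\big)\approx(\cL f)(x+\Delta)$.
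\end{enumerate}
\end{lemma}

\begin{proof}
Repeated integration by parts gives the asymptotic expansion, and also shows that $\cL(xf)\approx x\cL f$. If $f\in\cC$, then $\widehat f$ is entire of exponential type, and $f-f^\circ$ is its Laplace integral over the whole ray. This proves (1). In (2) and (3) we may now assume that there are no polynomial parts.

Choose a bounded convex neighborhood of $I$ on which the Borel transforms in question are bounded. The Borel transform of a product of $j$ series is the convolution of their transforms. It is holomorphic on this neighborhood and bounded by $K^j$, where $K$ depends only on the neighborhood and on the bounds for the factors. The product of the $j$ truncated Laplace transforms differs from the transform of the product by an integral over the part of $I^j$ on which $|\omega_1|+\dots+|\omega_j|>R$. After enlarging $K$, this difference is at most $K^je^{-\sigma R|x|}$. The case $j=2$ is (2).

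For (3), write $f(x+\Delta)=\sum_{j\ge0}\Delta^jf^{(j)}/j!$. The Borel transform of $f^{(j)}$ is $(-\omega)^j\widehat f$, so $\cL(f^{(j)})=(\cL f)^{(j)}$. Because of the factors $1/j!$, the bounds above may be summed over $j$. This shows that $f(x+\Delta)\in\mathcal G$ and that $\cL\big(f(x+\Delta)\big)\approx(\cL f)(x+\cL\Delta)$. Finally $\cL\Delta\approx\Delta$, and $(\cL f)'$ is bounded within unit distance of the ray.
\end{proof}

\end{document}
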